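\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}

\title[Tame stability conditions]{Tame stability conditions on toric Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which toric Calabi-Yau threefolds have a quiver stability condition that is tame, meaning that its active rays accumulate only at the ray of a point and do not all coincide. Such a stability condition exists precisely when the toric polygon has at least four boundary lattice points. For the remaining threefolds, which resolve isolated quotient singularities, the active rays either coincide or are dense in a sector. The obstruction is an inequality for rigid bundles on a crepant resolution. The construction uses a brane tiling built from two line arrangements, and gives an explicit list of stable objects. We also give necessary conditions and sufficient conditions for the limiting ray to be mutually local, which agree for isolated singularities whose polygon has at most five sides.
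\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a convex lattice polygon, let $\Spec R$ be the affine toric threefold defined by the cone over $P$, and let $X$ be a projective crepant resolution. If $P$ has an interior lattice point then $X$ contains a compact surface. One then expects a typical stability condition on $X$ to be wild, with stable objects whose phases fill out whole intervals.

Closset and Del Zotto \cite{CZ} proposed that some of these threefolds also have tame chambers, in which the stable objects form towers converging to a single ray. Del Monte and Longhi \cite{DML} found such chambers for several local del Pezzo surfaces. The case of local $\bP^1\times\bP^1$ was established by Xiong \cite{Xiong}. Bridgeland, Del Monte and Giovenzana \cite{BDG} treated certain orbifolds of the resolved conifold, including the family $Y^{N,0}$. These constructions all depend on a symmetry of the quiver, which a general toric threefold does not have.

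The purpose of this paper is to decide, for every polygon $P$, whether a tame stability condition exists.

\subsection{The classification}

A consistent brane tiling with polygon $P$ has a Jacobi algebra $A$, which is a noncommutative crepant resolution (NCCR) of $R$ and is derived equivalent to $X$. We consider stability conditions whose heart is the category of finite-dimensional modules over an NCCR. The central charge is $Z=-\theta+im$, where $\theta$ and $m$ are real linear functions of the dimension vector and $m$ is positive on nonzero modules. The slope of a module $E$ is $\theta(E)/m(E)$, and $E$ is semistable if it has no submodule of larger slope.

Let $\delta$ be the class of a point of $X$. Adding a multiple of $m$ to $\theta$ does not affect stability, so we always assume that $\theta(\delta)=0$. Write $\Sigma\subset\bR$ for the set of slopes of nonzero semistable modules. We call the stability condition \emph{tame} if $\theta\neq0$ and $\Sigma$ has no accumulation point other than $0$.

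\begin{thm}\label{main}
Let $P$ be a convex lattice polygon.
\begin{itemize}
\item[(i)] If $P$ has at least four boundary lattice points, then some consistent brane tiling with polygon $P$ admits a tame stability condition.
\item[(ii)] Suppose $P$ has exactly three boundary lattice points. Let $A$ be the Jacobi algebra of any consistent brane tiling with polygon $P$, or more generally any NCCR as in Section \ref{conv}. Then for every stability condition with $\theta\neq0$ the set $\Sigma$ is dense in a neighbourhood of $0$.
\end{itemize}
\end{thm}

In physical terms, a tame chamber exists exactly when the five-dimensional theory has a flavour symmetry of positive rank. For quivers without relations, density of phases was studied by Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK}. The first example of (ii) with a compact divisor is local $\bP^2$, whose scattering diagram was described in \cite{BDLP}.

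\subsection{Stable objects and Donaldson-Thomas invariants}

A diagonal of $P$ is a segment joining two non-adjacent vertices. We call it \emph{extremal} if its endpoints are the unique minimum and the unique maximum of some linear function on $P$. Every polygon other than a triangle has an extremal diagonal.

\begin{thm}\label{spectrum}
Suppose an extremal diagonal of lattice length $g$ cuts $P$ into polygons $P_1$ and $P_2$. Then there is a consistent brane tiling with polygon $P$, whose quiver contains $g$ disjoint acyclic subquivers of affine type $A$, and a tame stability condition with the following properties.
\begin{itemize}
\item[(i)] The stable modules of nonzero slope are the indecomposable preprojective and preinjective representations of these $g$ subquivers.
\item[(ii)] Every semistable module of nonzero slope is a direct sum of stable modules.
\item[(iii)] The stable modules of slope $0$ are the simple modules over the Jacobi algebras of two consistent brane tilings with polygons $P_1$ and $P_2$.
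\end{itemize}
\end{thm}

By (ii), there are no extensions between stable modules of the same nonzero slope. So the Donaldson-Thomas invariants away from the central ray are equal to $1$ on the classes in (i), and vanish otherwise.

\subsection{Generic stability conditions}

A stability condition is \emph{generic} if the Euler form vanishes on any two semistable modules of the same slope. This is the condition of mutual locality in the physics literature.

\begin{thm}\label{generic}
Let $P$ be a convex lattice polygon.
\begin{itemize}
\item[(i)] If a generic tame stability condition exists, then $P$ has a regular subdivision whose vertices are boundary lattice points of $P$ and whose cells have no interior lattice points.
\item[(ii)] If an extremal diagonal contains all interior lattice points of $P$, then the stability condition of Theorem \ref{spectrum} is generic.
\item[(iii)] Suppose that $\Spec R$ has an isolated singularity and that $P$ has at most five sides. Then a generic tame stability condition exists if and only if $P$ has a diagonal containing all its interior lattice points.
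\end{itemize}
\end{thm}

Part (ii) applies to all the geometries $Y^{p,q}$ with $0\leq q<p$. Unlike Theorem \ref{main}, this result is not a complete classification. We do not know whether the condition in (i) is sufficient in general.

\section{The geometric obstruction}

In this section we show that a gap in the set of slopes gives rigid vector bundles on a crepant resolution, and that Riemann-Roch then restricts $\theta$. The inequality we use is the threefold analogue of the familiar bound on the discriminant of a rigid bundle on a del Pezzo surface.

\subsection{Conventions and notation}\label{conv}

We work over $\bC$. Give $R$ a positive grading using the torus action, and let $\fm$ be the ideal of the fixed point. By an NCCR we mean an algebra $A=\End_R(\bigoplus_{i=1}^n M_i)$ which is Cohen-Macaulay and of finite global dimension. We assume that the $M_i$ are indecomposable graded reflexive modules, pairwise non-isomorphic as ungraded modules, and that the vector $\delta=(\operatorname{rank}M_i)$ is primitive. Jacobi algebras of consistent brane tilings have this form, with all ranks equal to $1$ \cite{Broom,IU}.

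Let $e_1,\dots,e_n$ be the idempotents of $A$. A finite-dimensional left module $E$ has class $(\dim e_iE)$ in $\Gamma=\bZ^n$. The simple modules supported at $\fm$ give the standard basis of $\Gamma$, and define a skew-symmetric Euler form on it. We identify the dual basis with the classes of the projectives $Ae_i$. For $\eta\in\Hom(\Gamma,\bR)$, a module is $\eta$-semistable if $\eta$ vanishes on it and is non-positive on its submodules.

Fix a stability condition $(\theta,m)$, and let $\Gamma_0\subset\Gamma\otimes\bQ$ be the span of the classes of the $\theta$-semistable modules. The vectors $0<\gamma<\delta$ define a finite hyperplane arrangement in $\delta^\perp$. Choose an integral $\theta'$ in a chamber whose closure contains $\theta$.

By Van den Bergh's theorem \cite[Section 6]{VdB}, the main component of the moduli space of $\theta'$-stable modules of class $\delta$ is a projective crepant resolution $f\colon X\to\Spec R$. Moreover the universal family $\cV=\bigoplus\cV_i$ defines an $R$-linear equivalence
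\begin{equation}\label{equiv}
\mathbf R\Gamma(X,\cV\otimes-)\colon D^b(X)\to D^b(A)
\end{equation}
which sends $\cV_i^\vee$ to $Ae_i$. Every fibre $\cV_x$ is $\theta$-semistable. For a compactly supported sheaf $G$ we write $[G]=(\chi(\cV_i\otimes G))\in\Gamma$.

Like every projective crepant resolution of $\Spec R$, the variety $X$ is toric, and is given by a triangulation of $P$. Each interior lattice point $p$ corresponds to a compact surface $D_p\subset X$.

We also need the following result of Asai \cite{Asai}, which builds on \cite{BST,Yur}.

\begin{thm}\label{asai}
Let $\Lambda$ be a finite-dimensional algebra and let $\eta\in K_0(\operatorname{proj}\Lambda)\otimes\bR$. Suppose that there are no nonzero $\eta'$-semistable modules for any $\eta'$ near $\eta$. Then $\eta$ lies in the open cone spanned by the summands of a two-term silting complex $T$. In particular $\Hom(T,T[1])=0$. Moreover, for any module $E$,
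\begin{itemize}
\item[(i)] $\Hom(T,E[1])=0$ if $\eta$ is positive on all nonzero quotients of $E$,
\item[(ii)] $\Hom(T,E)=0$ if $\eta$ is negative on all nonzero submodules of $E$.
\end{itemize}
\end{thm}

\subsection{Density of slopes}

Consider the real divisor class $H=-\sum_i\theta(e_i)\,c_1(\cV_i)$ on $X$, where $\theta(e_i)$ denotes the value of $\theta$ on the $i$-th basis vector.

\begin{lemma}\label{curves}
For any compact torus-invariant curve $C\subset X$ we have $H\cdot C\geq0$. If equality holds then $[\cO_C]\in\Gamma_0$.
\end{lemma}

\begin{proof}
The Harder-Narasimhan filtration of the vector bundle $\cV|_C$ on $C\cong\bP^1$ is preserved by $A$. Its factors have the form $\cO(k)\otimes E_k$ for certain $A$-modules $E_k$. Fix $x\in C$, and let $E_{\geq k}\subset\cV_x$ be the fibre of the part of degree at least $k$. Since $\theta(\delta)=0$, summation by parts gives
\[H\cdot C=-\sum_k k\,\theta(E_k)=-\sum_k\theta(E_{\geq k}).\]
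Each $\theta(E_{\geq k})$ is non-positive because $\cV_x$ is semistable. If they all vanish, then each $E_k$ is $\theta$-semistable, and $[\cO_C]=\sum(k+1)[E_k]$ lies in $\Gamma_0$.
\end{proof}

Thus $H$ corresponds to a convex piecewise linear function on $P$. Its maximal domains of linearity form a regular lattice subdivision $\mathcal S$ of $P$. For an interior lattice point $p$, the polygon of the nef class $H|_{D_p}$ is, up to sign, the subdifferential of this function at $p$. Hence $H^2\cdot D_p\geq0$, with strict inequality precisely when $p$ is a vertex of $\mathcal S$. Similarly, $H|_{D_p}$ is numerically trivial precisely when $p$ lies in the interior of a cell.

\begin{prop}\label{dense}
If $H^2\cdot D_p>0$ for some $p$, then $\Sigma$ is dense in a neighbourhood of $0$.
\end{prop}

\begin{proof}
Let $F\subset X$ be the scheme-theoretic fibre over $\fm$. Its two-dimensional part is a cycle $D=\sum a_pD_p$ with all $a_p>0$. For $\eta=\sum\eta_i[Ae_i]$ put $\cV_\eta=\sum\eta_i[\cV_i]$, and define a quadratic form by
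\[q(\eta)=\chi(F,\cV_\eta^\vee\otimes\cV_\eta).\]
The Chern character of $\cV_\eta^\vee\otimes\cV_\eta$ has no terms of degree $1$ or $3$. Writing $r=\eta(\delta)$, the Riemann-Roch theorem therefore gives
\[q(\eta)=r^2\chi(\cO_F)+\big(2r\ch_2(\cV_\eta)-c_1(\cV_\eta)^2\big)\cdot D.\]
In particular $q(\theta)=-H^2\cdot D<0$, so $q(\theta+tm)<0$ for small $t$. It is now enough to prove that $q(\theta+tm)\geq0$ whenever $t\neq0$ and $-t$ is not in the closure of $\Sigma$.

Fix such a $t$ and set $\eta=\theta+tm$. Suppose that $|\eta'-\eta|\leq\epsilon m$ on all modules, and that $E\neq0$ is $\eta'$-semistable. Then $E$ has slope at least $-t-\epsilon$, and all its submodules have slope at most $-t+\epsilon$. A submodule of maximal slope gives a point of $\Sigma$ within $\epsilon$ of $-t$, which is impossible for small $\epsilon$. So Theorem \ref{asai} applies to $\Lambda=A/\fm A$, and gives a silting complex $T$.

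Take any direct sum of summands of $T$, and lift it to a complex $K=(K^{-1}\to K^0)$ of projective $A$-modules. The $R$-module $\Hom(K,K[1])$ is the cokernel of a map
\[\End(K^{-1})\oplus\End(K^0)\to\Hom(K^{-1},K^0).\]
It vanishes modulo $\fm$, and hence vanishes after localising at $\fm$.

Let $X'$ be the base change of $X$ to $R_\fm$, and consider the map of vector bundles
\[\Hom_A(K^0,\cV)\to\Hom_A(K^{-1},\cV)\]
on $X'$. For $x\in F$ the fibre $\cV_x$ is a $\theta$-semistable $\Lambda$-module. If $t>0$ then $\eta$ is positive on its nonzero quotients, so the map is surjective at $x$. If $t<0$ then $\eta$ is negative on its nonzero submodules, so the map is injective at $x$. All closed points of $X'$ lie in $F$. In either case the complex $\Hom_A(K,\cV)$ is therefore quasi-isomorphic on $X'$ to a shift of a vector bundle $W$. By \eqref{equiv},
\[H^j(X',W^\vee\otimes W)=\Hom(K,K[j])_\fm=0\qquad\text{for }j>0.\]

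The fibres of $f$ have dimension at most two, so the functor $H^2(X',-)$ is right exact. The ideal sheaf $I$ of $F$ is globally generated, and it follows that $H^2(X',W^\vee\otimes W\otimes I)=0$. The restriction sequence then gives $H^1(F,W^\vee\otimes W)=0$, and so $q([K])\geq0$. Thus $q$ is non-negative on the cone spanned by the summands of $T$, which contains $\eta$.
\end{proof}

\subsection{The central ray}

\begin{lemma}\label{surfaces}
If $H|_{D_p}$ is numerically trivial then $[\cO_{D_p}]\in\Gamma_0$.
\end{lemma}

\begin{proof}
Move $\theta$ to an integral point of the same face of the hyperplane arrangement of Section \ref{conv}. This does not change which modules of class at most $\delta$ are semistable, and these are the only ones we use. By the proof of Lemma \ref{curves}, it does not change the hypothesis either.

Let $L$ be the length of a Jordan-H\"older filtration of the semistable module $\cV_x$ at a general point $x\in D_p$. Filtrations of the fibres of $\cV$ by $L$ nonzero steps on which $\theta$ vanishes are parameterised by a scheme which is projective over $D_p$ and dominates it. Taking a multisection, we obtain an integral projective surface $D'$, a generically finite map $\pi\colon D'\to D_p$, and a filtration of $\pi^*\cV$ whose factors $\cG_j$ are families of semistable modules with stable general member.

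Each $\cG_j$ defines a map from $D'$ to a moduli space of semistable modules. The class $H_j=-\sum_i\theta(e_i)\,c_1(e_i\cG_j)$ is a positive multiple of the pullback of its ample class \cite{King}. The $H_j$ are therefore nef. Since their sum is $\pi^*H$, they are all numerically trivial, and the maps are constant. Hence $\cG_j\cong N_j\otimes E_j$, with $N_j$ a line bundle and $E_j$ a stable module, and
\[[\mathbf R\pi_*\cO_{D'}]=\sum_j\chi(N_j)[E_j]\in\Gamma_0.\]
The left-hand side is a positive multiple of $[\cO_{D_p}]$ plus a rational combination of the classes of a point and of the invariant curves in $D_p$. These last classes lie in $\Gamma_0$ by Lemma \ref{curves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and Theorem \ref{generic}(i)]
Suppose that $\Sigma$ is not dense in any neighbourhood of $0$. By Proposition \ref{dense}, all vertices of $\mathcal S$ lie on the boundary of $P$.

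If $P$ has only three boundary lattice points then $\mathcal S$ has a single cell. By Lemmas \ref{curves} and \ref{surfaces}, the classes of the structure sheaves of all compact orbit closures lie in $\Gamma_0$. These sheaves span the rational Grothendieck group of sheaves supported on $f^{-1}(\fm)$, which \eqref{equiv} identifies with $\Gamma\otimes\bQ$. Since $\theta$ vanishes on $\Gamma_0$, we conclude that $\theta=0$. This proves Theorem \ref{main}(ii).

Now let $P$ be arbitrary, and suppose that a cell of $\mathcal S$ has an interior lattice point $p$. The canonical class of $D_p$ is numerically non-trivial, so by adjunction some invariant curve $C\subset D_p$ has $D_p\cdot C\neq0$. The classes $[\cO_{D_p}]$ and $[\cO_C]$ both lie in $\Gamma_0$, and their Euler pairing is $\pm D_p\cdot C$. So the stability condition is not generic. This proves Theorem \ref{generic}(i).
\end{proof}

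\section{The algebraic construction}

In this section we construct tame stability conditions. Our brane tilings are those attached by Fock and Marshakov \cite{FM} to words in a double affine Weyl group. We describe them using straight lines and check their consistency directly. The pattern of stable objects is a periodic analogue of the mutation sequences for double Bott-Samelson cells in \cite{SW}, but the proof does not use mutations.

\subsection{Brane tilings from line arrangements}

A brane tiling is a doubly periodic bipartite graph in the plane whose faces are discs. Its quiver is the dual graph on the torus, oriented anticlockwise around white nodes and clockwise around black nodes. Each arrow can be completed to a cycle around either end of the edge it crosses. The relations of the Jacobi algebra equate the two completing paths.

A zigzag is a path which turns maximally right at white nodes and maximally left at black nodes. Following \cite{IU}, the tiling is consistent if, in the plane, no zigzag is closed or meets itself in an edge, and no two zigzags pass through two common edges in the same order. The homology classes of the zigzags are then the primitive boundary segments of the associated polygon, up to an automorphism of the lattice. The Jacobi algebra is a $3$-Calabi-Yau NCCR of the corresponding ring \cite{Broom,IU}.

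\begin{lemma}\label{diag}
A polygon with $n\geq4$ vertices has an extremal diagonal.
\end{lemma}

\begin{proof}
For a general linear function, let $d\in\{1,\dots,n-1\}$ be the number of edges traversed anticlockwise from its minimum to its maximum. Rotating the function through a half turn changes $d$ into $n-d$, in steps of size at most one. So at some stage $2\leq d\leq n-2$.
\end{proof}

Fix an extremal diagonal. We can choose coordinates on the lattice $\bZ^2$ so that its endpoints are the unique minimum and maximum of the first coordinate. The two halves of the boundary of $P$ are then sequences of primitive vectors $u_1,\dots,u_a$ and $v_1,\dots,v_b$ with positive first coordinates. Each sequence contains at least two directions, and both have the same sum $(k,c)$. Put $g=\gcd(k,c)$ and $\ell=k/g$.

For each $j$ choose a $\bZ^2$-orbit of lines in $\bR^2$ with direction $u_j$. We take these orbits to be distinct, and such that no three lines pass through a point. Assign an integer \emph{level} to each complementary region, so that the level increases by one whenever we cross a line upwards. Translation by $(n_1,n_2)$ increases the level by $kn_2-cn_1$.

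At a crossing of two lines, the regions to the left and right have the same level. Let $U_i\subset\bR$ be the set of first coordinates of the crossings at which this level is $i$. The set $U_i$ is discrete and invariant under translation by $\ell$. It is non-empty, since otherwise the same lines would lie below level $i$ on every vertical line, which is impossible when there are two slopes. Finally $U_i\cap U_{i+1}=\emptyset$, because there are no triple points.

Define sets $V_i$ in the same way using the vectors $v_j$. After translating this second arrangement horizontally, we can assume that every $V_i$ is disjoint from every $U_j$.

We now draw a graph. Start with the horizontal lines $\bR\times\{i+\frac12\}$ for $i\in\bZ$, which we call wires. For each $x\in U_i\cup V_i$, join the wires $i-\frac12$ and $i+\frac12$ by a vertical edge at $x$. If $x\in U_i$ its top node is white and its bottom node is black. If $x\in V_i$ the colours are reversed. The parts of a wire between consecutive nodes will be called segments. Whenever a segment has two ends of the same colour, insert a bivalent node of the other colour. The result is a brane tiling, periodic under
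\[(x,y)\mapsto(x+n_1,\;y+kn_2-cn_1),\qquad(n_1,n_2)\in\bZ^2.\]
Let $A$ be its Jacobi algebra. Let $A_1$ and $A_2$ be the Jacobi algebras of the tilings obtained by using only the sets $U_i$, or only the sets $V_i$.

\begin{lemma}\label{consistent}
These three tilings are consistent, with polygons $P$, $P_1$ and $P_2$.
\end{lemma}

\begin{proof}
A zigzag moving right along a wire goes straight past the $V$-edges. When it meets a $U$-edge, it follows this edge and continues to the right on the neighbouring wire. So it traces out a line of the first arrangement, and has class $u_j$ for some $j$. In the same way a zigzag moving left traces out a line of the second arrangement, and has class $-v_j$. Every zigzag is of one of these two kinds.

None of these paths is closed or meets itself. Two paths of the same kind share at most one edge, because two lines meet at most once. Two paths of different kinds share only horizontal edges, and pass through them in opposite orders. So the tiling is consistent, with polygon $P$.

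If we omit the $V$-edges then the left-moving zigzags are the wires. These form $g$ orbits, each of class $-(k,c)/g$, and the same argument applies. The case of $A_2$ is symmetric.
\end{proof}

\subsection{Representations on a circle}

Let $U,V\subset\bR$ be disjoint, non-empty, discrete sets which are invariant under translation by $\ell$. Define a quiver $Q(U,V)$ whose vertices are the arcs into which these sets cut the circle $\bR/\ell\bZ$. It has an arrow to the right across each point of $U$, and an arrow to the left across each point of $V$. This is an acyclic quiver of affine type $A$. For an arc with left end $x$ and right end $x'$ put
\begin{equation}\label{charge}
m=x'-x,\qquad
\theta=\begin{cases}-1&\text{if }x\in U,\ x'\in V,\\+1&\text{if }x\in V,\ x'\in U,\\0&\text{otherwise.}\end{cases}
\end{equation}
Then $\theta$ is the usual defect of the affine quiver. Slopes of this kind are used to recover indecomposable summands in \cite{FNT}.

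We recall the representation theory of $Q(U,V)$ from \cite{DR}. The indecomposables are the bands, on which all arrows are invertible, and the strings $I(x,x')$, obtained by winding the constant one-dimensional representation of an interval around the circle. Here $x<x'$ are points of $U\cup V$, taken up to simultaneous translation by $\ell$. The formulae \eqref{charge} also give $m$ and $\theta$ on $I(x,x')$.

The strings with $\theta=-1$ are the indecomposable preprojectives, and those with $\theta=1$ are the indecomposable preinjectives. The remaining indecomposables are regular. They fall into three classes, with no nonzero maps between different classes: strings with both ends in $U$, bands, and strings with both ends in $V$.

\begin{lemma}\label{circle}
Every indecomposable representation of $Q(U,V)$ is semistable. Those of nonzero slope are stable.
\end{lemma}

\begin{proof}
A proper nonzero subrepresentation of an indecomposable preprojective is a sum of preprojectives. It therefore has $\theta\leq-1$ and a smaller value of $m$, and hence smaller slope. The argument for preinjectives is dual. A subrepresentation of a regular representation has no preinjective summand, so it has $\theta\leq0$.
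\end{proof}

If we enlarge $U$ and $V$, we can refine a representation by inserting identity maps at the new points. This takes bands to bands, and $I(x,x')$ to $I(x,x')$. In particular it preserves the slope of every indecomposable summand.

\subsection{The stable objects}

The faces of our tiling between the wires $i\pm\frac12$ correspond to the intervals cut out by $U_i\cup V_i$. The arrows crossing $U$-edges point right, and those crossing $V$-edges point left. So on the torus these arrows form the $g$ disjoint subquivers
\[Q_i=Q(U_i,V_i),\qquad0\leq i<g,\]
which together contain all the vertices. Every other arrow crosses a wire, either upwards or downwards.

We define a stability condition on $A$-modules by \eqref{charge}. It satisfies $\theta(\delta)=0$ and $\theta\neq0$.

An $A$-module $E$ restricts to a representation $F_i$ of $Q(U_i,V_i)$ for every $i\in\bZ$, and $F_{i+g}$ is a translate of $F_i$. Conversely, any representations of $Q_0,\dots,Q_{g-1}$ define an $A$-module on which the upward and downward arrows vanish, since both sides of every relation contain such an arrow.

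\begin{lemma}\label{morphisms}
The upward arrows across the wire $i+\frac12$ are components of a morphism $F_i\to F_{i+1}$ of representations of the common refinement $Q(U_i\cup U_{i+1},V_i\cup V_{i+1})$. The downward arrows are components of a morphism $F_{i+1}\to F_i$.
\end{lemma}

\begin{proof}
The vertices of the common refinement are the segments of the wire. For each segment we define a map $\phi$ from the space below it to the space above it. If the segment is crossed by an upward arrow, let $\phi$ be that arrow. If it is crossed by a downward arrow, let $\phi$ be the common value of the two paths which complete that arrow to a cycle. A segment crossed by arrows of both kinds contains a bivalent node, so in this case the two definitions agree.

The cycle around a trivalent node consists of an upward arrow $b$ on one side of the node, a downward arrow on the other side, and an arrow $a$ across the vertical edge. On the first side $\phi=b$. On the other side $\phi=ba$ if the vertical edge lies below the wire, and $\phi=ab$ if it lies above. In each case this says that $\phi$ commutes with the arrow of the common refinement at the node. The argument for the downward arrows is the same.
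\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Let $E$ be a finite-dimensional $A$-module. Write $F_i^{\geq t}\subset F_i$ for the sum of the indecomposable summands of slope at least $t$. By Lemma \ref{circle} these subrepresentations form the Harder-Narasimhan filtration of $F_i$, both before and after refinement. They are therefore preserved by the morphisms of Lemma \ref{morphisms}, and define submodules of $E$.

It follows that if $E$ is semistable of slope $t$, then all summands of all the $F_i$ have slope $t$. The converse also holds, since a submodule of $E$ restricts to subrepresentations of the $F_i$.

Suppose that $t\neq0$. Then each $F_i$ is a sum of stable strings of length $1/|t|$, each having one end in $U_i$ and the other in $V_i$. Since $U_i\cap U_{i+1}=\emptyset$, no summand of $F_i$ becomes isomorphic to a summand of $F_{i+1}$ after refinement. There are no nonzero maps between non-isomorphic stable objects of the same slope, so all upward and downward arrows vanish on $E$. This proves (i) and (ii). The nonzero slopes are the numbers
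\[\frac1{x-x'},\qquad x\in U_i,\quad x'\in V_i,\quad0\leq i<g.\]
The differences $x-x'$ lie in finitely many cosets of $\ell\bZ$, so these slopes accumulate only at $0$. Thus the stability condition is tame.

Suppose now that $t=0$. Each $F_i$ is regular, and its decomposition into the three classes of regular representations is preserved by the morphisms of Lemma \ref{morphisms}. We obtain a functorial decomposition of $A$-modules
\begin{equation}\label{three}
E=E^U\oplus E^{\mathrm{band}}\oplus E^V.
\end{equation}
The arrows crossing $V$-edges are invertible on the first two summands, and the arrows crossing $U$-edges are invertible on the last two.

Deleting the $V$-edges from the tiling contracts the corresponding arrows. This identifies the category of $A_1$-modules with the category of $A$-modules on which those arrows are invertible. Indeed, the relations at the remaining edges are unchanged. The relation at a deleted edge equates the cycles around two nodes of the same face, and so follows from the others.

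Any such module is semistable of slope $0$. On a submodule the $V$-arrows are injective, and $-\theta$ is the sum of the dimensions of their cokernels. So the submodules of slope $0$ are exactly the $A_1$-submodules, and the stable modules of this kind are the simple $A_1$-modules. The same holds for $A_2$. Together with \eqref{three} this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}(ii)]
By the Calabi-Yau property, we must show that
\[\dim\Ext^1(E,E')=\dim\Ext^1(E',E)\]
for any two stable modules of the same slope. If the slope is nonzero then both sides vanish. If the slope is zero then both sides vanish by \eqref{three}, unless $E$ and $E'$ are modules over the same algebra $A_j$.

In that case the extensions can be computed over $A_j$, because invertibility of an arrow is preserved by extensions. By assumption $P_j$ has no interior lattice point, so its crepant resolutions contain no compact surface. Riemann-Roch then shows that the Euler form of $A_j$ vanishes, which gives the required equality.
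\end{proof}

\subsection{Triangles}

To complete the classification we induce a stability condition along a finite group action. This technique is due to Polishchuk \cite{Pol} and to Macr\`i, Mehrotra and Stellari \cite{MMS}. It was applied to orbifolds of the conifold in \cite{BDG}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{diag} and Theorem \ref{spectrum}, we can assume that $P$ is a triangle with an edge of lattice length $r\geq2$. Then $R=\bC[x,y,z]^G$ for a finite diagonal subgroup $G\subset\operatorname{SL}(3,\bC)$, and the subgroup $K\subset G$ fixing the $z$-axis pointwise is cyclic of order $r$. The algebra $A=\bC[x,y,z]\rtimes G$ is the Jacobi algebra of a consistent hexagonal tiling. Let $B=\bC[x,y,z]\rtimes K$.

Choose a nonzero real function on the characters of $K$ whose values sum to zero. It defines a function $\theta$ on $B$-modules, and by restriction on $A$-modules. Let $m$ be the total dimension. If $E$ is an $A$-module then $G$ permutes the $B$-submodules of $E$ and preserves their slopes. The maximal destabilising $B$-submodule is therefore an $A$-submodule. So a semistable $A$-module is also semistable over $B$.

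Now $B=\Pi[z]$, where $\Pi$ is the preprojective algebra of affine type $A_{r-1}$. On a stable $B$-module $E$ the element $z$ acts as a scalar, so $\End_\Pi(E)=\bC$. By \cite[Lemma 1]{CB}, the affine Cartan form takes the value $2-\dim\Ext^1_\Pi(E,E)\leq2$ on the class of $E$. Modulo the class of the regular representation of $K$, there are only finitely many such classes. Hence $\theta$ takes finitely many values on stable $B$-modules. Since $m$ takes integer values, the slopes accumulate only at $0$.
\end{proof}

\section{Isolated singularities and examples}

\subsection{Polygons with at most five sides}

The singularity of $\Spec R$ is isolated precisely when all edges of $P$ are primitive.

\begin{proof}[Proof of Theorem \ref{generic}(iii)]
Suppose that a generic tame stability condition exists. By Theorem \ref{main}(ii), the polygon has four or five sides. By Theorem \ref{generic}(i), its interior lattice points lie on non-crossing diagonals, which cut $P$ into cells without interior lattice points.

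Suppose two of these diagonals contain interior lattice points. Then $P$ is a pentagon, and the two diagonals form a triangular cell together with an edge of $P$. Take their common vertex as the origin and write them as $ae$ and $be'$, with $e,e'$ primitive and $a,b\geq2$. The point $e+e'$ is interior to the cell unless $a=b=2$. In that case the third side is not primitive. Both possibilities are excluded, so a single diagonal contains all interior lattice points.

Conversely, suppose that such a diagonal exists. If $P$ has no interior lattice points, we apply Lemma \ref{diag} and Theorem \ref{generic}(ii). Otherwise we can take the diagonal to join $(0,0)$ to $(N,0)$ with $N\geq2$, and it is enough to show that it is extremal.

Suppose $P$ has a vertex at height $h\geq2$. The triangle spanned by this vertex and the diagonal meets the line at height $1$ in an interval of length $N(1-1/h)$. The interior of this interval contains no lattice point. So $N=h=2$, and the ends of the interval are lattice points. These are the midpoints of two sides of the triangle. They cannot be interior to $P$, so they lie on non-primitive edges, which is a contradiction. The same argument applies below the diagonal.

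Thus $P$ is the convex hull of the diagonal and two segments
\[[\alpha,\alpha+a]\times\{1\},\qquad[\beta,\beta+b]\times\{-1\},\qquad a,b\in\{0,1\}.\]
The ends of the diagonal are the unique extrema of the function $x-\lambda y$ precisely when
\[\max(-\beta,\;\alpha+a-N)<\lambda<\min(\alpha,\;N-b-\beta).\]
Since these ends are vertices, we have $\alpha+\beta>0$ and $\alpha+\beta+a+b<2N$. Together with $a,b<N$, this shows that such a $\lambda$ exists.
\end{proof}

\subsection{The geometries $Y^{p,q}$}

For $0\leq q<p$ consider the polygon with vertices
\[(0,0),\qquad(0,1),\qquad(p,0),\qquad(p-q,-1).\]
The horizontal diagonal is extremal, has length $g=p$, and contains all interior lattice points. Each line arrangement has $p$ crossings on the torus, and hence exactly one at each level. So each $Q_i$ is a Kronecker quiver.

Let $\gamma_i$ and $\gamma_i'$ be the classes of its two vertices. We obtain a generic tame stability condition whose stable modules of nonzero slope have classes
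\[(n+1)\gamma_i+n\gamma_i',\qquad n\gamma_i+(n+1)\gamma_i',\qquad n\geq0,\quad0\leq i<p,\]
each with Donaldson-Thomas invariant $1$. When $q=0$ these are the towers found in \cite{BDG}. The case $(p,q)=(2,1)$ is the local Hirzebruch surface $\mathbb F_1$.

\subsection{Other examples}

For local $dP_3$ the polygon is a hexagon, and a long diagonal has length $g=2$. Each arrangement has three crossings on the torus, one at one level and two at the other. We are free to shift the levels of one arrangement relative to the other. This gives two generic tame stability conditions. In the first the quivers $Q_0$ and $Q_1$ each have three vertices, and in the second they have two and four.

The parallelogram with vertices $(0,0)$, $(2,1)$, $(1,3)$ and $(-1,2)$ defines an isolated $\bZ_5$ quotient of the conifold. It has four interior lattice points, and both its diagonals are primitive. So it admits tame stability conditions, but none of them is generic.

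Finally, let $G\subset\operatorname{SL}(3,\bC)$ be a non-trivial finite abelian group acting freely away from the origin. The polygon of $\bC^3/G$ has exactly three boundary lattice points. So for any stability condition on the McKay quiver with its usual relations, either all modules have the same phase, or the phases of the stable modules are dense in an interval around the phase of a point.

\end{document}
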